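\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Truthfulness and Proportional Fairness\\ from One Counting Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Why can a mechanism that charges nothing be truthful and still divide goods well?
Cole, Gkatzelis and Goel proved two guarantees of this kind, one for fairness and one for
efficiency. We give short proofs of both, for the original mechanisms.
\begin{itemize}
\item
Their Strong Demand Matching mechanism is truthful and gives each bidder at least a
$\min_j p^*_j/\lceil p^*_j\rceil$ fraction of her proportionally fair utility, where $p^*$ is the
vector of market prices. We derive both properties, in a few lines each, from one counting lemma.
The proof rounds no allocation and introduces no auxiliary auction.
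\item
Their hybrid mechanism for two bidders obtains a $0.622$ fraction of the optimal social welfare.
We get $5/8$ by averaging two elementary inequalities.
\end{itemize}
\end{abstract}

\section{Introduction}

How well can divisible goods be shared among bidders who may lie and who cannot be charged?
A natural benchmark is the \emph{proportionally fair} (PF) allocation, the outcome of a market in
which each bidder has one unit of artificial currency. Cole, Gkatzelis and Goel~\cite{CGG12}
showed that this benchmark can be approached truthfully when all items are in high demand.
Their \emph{Strong Demand Matching} (SDM) mechanism is an ascending auction, and it gives every
bidder at least a fraction
\[
\rho=\min_j \frac{p^*_j}{\lceil p^*_j\rceil}
\]
of her PF utility, where $p^*_j$ is the market price of item $j$. This is their result for
arbitrary numbers of bidders and items, and it is our main subject.

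Their proof has three parts. The first cancels cycles in a PF allocation, rounds it on the
resulting forest, and compares prices with those of the auction. The second defines an auxiliary
two-stage auction and argues that it is truthful. The third compares prices again, to show that
the two auctions agree.

We replace all three parts by one statement: \emph{for any price vector $r\ge 1$, the set of items
that are cheaper under $r$ than at the end of the auction is empty or overdemanded at $r$.}
Take $r=p^*/\rho$. The fractional PF allocation already shows that no set is overdemanded, so
nothing has to be rounded. Next take $r$ to be the prices that result from a lie. A successful liar
would herself be assigned to a cheaper item, so the assignment produced by the lie would fit all
of this demand within capacity. Hence no lie succeeds.

\paragraph{Our results.}
Section~\ref{sec:SW} treats the other headline result of~\cite{CGG12}, the $0.622$ approximation of
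social welfare for two bidders. The original proof multiplies two worst-case ratios, each found by
calculus. We bound the welfare directly and obtain $0.625$.
Section~\ref{sec:PF}, which is independent of Section~\ref{sec:SW}, proves the SDM theorem in full:
running time, approximation and truthfulness, under arbitrary tie-breaking. At no extra cost, it
shows that no coalition can lie so that all its members gain. The only outside result used is the
classical market description of the PF allocation.

\paragraph{Related Work.}
All the mechanisms analyzed here are due to Cole, Gkatzelis and Goel.
They return to SDM in~\cite{CGG13b}. That treatment merges the price comparisons into a lemma
saying that SDM finds the least prices at which all bidders can be matched. It still rounds the PF
allocation, and it proves truthfulness by restarting the auction from the prices produced by a
lie.\footnote{This summary of the SDM proof in~\cite{CGG13b} is from memory. No argument below
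depends on it.}
Our Lemma~\ref{lem:count} strengthens minimality by identifying an overdemanded set, and this is
what makes the other two steps unnecessary.

The idea behind that lemma comes from unit-demand auctions with money. SDM is a relative of the
auction of Demange, Gale and Sotomayor~\cite{DGS86}, and group truthfulness of minimum equilibrium
prices goes back to Demange and Gale~\cite{DG85}. Mishra and Talman~\cite{MT10} characterized those
prices by the absence of overdemanded and of weakly underdemanded sets, and Morimoto and
Serizawa~\cite{MS15} used this characterization in their study of truthfulness. Our invariant is the
analogue of the second condition, and our truthfulness proof is a count of the kind used in that
literature. The count inside a single round is the one behind sets in excess
demand~\cite{AAT13}. These works have a fixed supply, whereas in SDM the capacity of an item grows
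with its price. Our contribution is a direct proof of the invariant in this setting, in a form
that gives fairness as well as truthfulness.

The welfare problem was posed by Guo and Conitzer~\cite{GC10}, and Han et al.~\cite{HSTZ11} showed
that swap-dictatorial mechanisms cannot beat $1/2$. Mechanisms other than the hybrid reach
$2/3$~\cite{CGG13a} and, with computer assistance, $0.67776$~\cite{Che16}. We do not improve on
these. Our proof that Partial Allocation is truthful is the product argument of~\cite{CGG13b}.

\section{Preliminaries}

There are $n$ bidders and $m$ divisible items. Bidder $i$ has values $v_{ij}\ge 0$ with
$\sum_j v_{ij}=1$, and bids are normalized in the same way. An allocation $x\ge 0$ is
\emph{feasible} if $\sum_i x_{ij}\le 1$ for all $j$. It gives bidder $i$ utility
$v_i(x)=\sum_j v_{ij}x_{ij}$, and its social welfare is $SW(x)=\sum_i v_i(x)$.
A mechanism is \emph{truthful} if, whatever the others bid, no bidder can raise her utility by a
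false bid. A feasible allocation $x_{PF}$ with positive utilities is PF if
\begin{equation}\label{eq:PF}
\sum_i \frac{v_i(y)}{v_i(x_{PF})}\le n \qquad\text{for every feasible } y .
\end{equation}

At positive prices $p$, item $j$ is a \emph{maximum bang per buck} (MBB) item of bidder $i$ if it
maximizes $v_{ij}/p_j$. Each bidder has an MBB item, and she values all her MBB items positively.

By the theorem of Eisenberg and Gale~\cite{EG59}, a PF allocation exists, its utilities are unique,
and it is a market equilibrium. That is, there are unique \emph{PF prices} $p^*$ at which, in
$x_{PF}$, each bidder spends exactly $1$, buys only MBB items, and every item of positive price is
fully sold. In particular,
\begin{equation}\label{eq:PFutil}
v_i(x_{PF})=\max_j v_{ij}/p^*_j .
\end{equation}
An item that nobody values is never an MBB item and has no effect on SDM. We omit such items
whenever we speak of $p^*$, so all PF prices are positive.

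\section{Social Welfare Approximation}\label{sec:SW}

Here there are two bidders, $A$ and $B$. Write $u=v_A(x_{PF})$ and $w=v_B(x_{PF})$.

\begin{lemma}\label{lem:product}
If a feasible allocation has utilities $a$ and $b$, then
$uw\ge ab\ge a+b-1$ and $uw\ge (a+b)/4$.
\end{lemma}
\begin{proof}
By~\eqref{eq:PF}, $a/u+b/w\le 2$, so the AM--GM inequality gives $ab\le uw$. The bound
$ab\ge a+b-1$ says that $(1-a)(1-b)\ge0$. Applying~\eqref{eq:PF} to the allocations that give
everything to one bidder shows that $u,w\ge 1/2$. Hence $2uw\ge aw+bu\ge (a+b)/2$.
\end{proof}

The \emph{hybrid} mechanism runs each of the next two mechanisms with probability $1/2$.
Its deterministic version hands out the expected allocation.

\paragraph{Swap-Dictatorial Mechanism.}
A uniformly random bidder takes her favorite bundle of at most $m/2$ items, and the other bidder
gets the rest. A bid matters only when its owner is choosing, so this is truthful. If a bidder's
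favorite bundle is worth $t$ to her, then the bundle her opponent chooses is worth at most $t$ to her.
She therefore expects at least $\frac12 t+\frac12(1-t)=\frac12$, and the expected welfare is at
least $1$.

\paragraph{Partial Allocation Mechanism.}
Compute a PF allocation $y$ for the bids, and scale each bidder's bundle by the other bidder's
reported utility for $y$. Let $v_B$ be the bid of $B$. Whatever $A$ bids, her true utility is
$v_A(y)v_B(y)$ for some feasible $y$. By Lemma~\ref{lem:product} this is at most $uw$, which she
gets by telling the truth. The same holds for $B$. So the mechanism is truthful, and its welfare
is $2uw$.

\begin{theorem}
The hybrid mechanism is truthful and obtains at least $5/8>0.622$ of the optimal social welfare.
\end{theorem}
\begin{proof}
It is a fixed mixture of truthful mechanisms, so it is truthful. Let $a,b$ be the utilities in an
allocation of optimal welfare. Averaging the two bounds of Lemma~\ref{lem:product}, the welfare
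of the hybrid is at least
\[
\frac12+uw~\ge~\frac12+\frac{a+b-1}{2}+\frac{a+b}{8}~=~\frac58\,(a+b). \qedhere
\]
\end{proof}

\section{Proportional Fairness Approximation}\label{sec:PF}

\subsection{The Strong Demand Matching Mechanism}

At prices $p\ge 1$, item $j$ has \emph{capacity} $\lfloor p_j\rfloor$. For a set $S$ of items, put
\[
c_p(S)=\sum_{j\in S}\lfloor p_j\rfloor,
\qquad
d_p(S)=\{\,i : \text{all MBB items of $i$ at $p$ lie in } S\,\}.
\]
A \emph{valid assignment} matches some of the bidders, each to one of her MBB items, within the
capacities. An \emph{alternating path} starts at an unmatched bidder. It moves from a bidder to any
of her MBB items, and from an item to any bidder matched to it.

SDM starts with all prices equal to $1$ and repeats the following round.
\begin{enumerate}
\item
Take a valid assignment that matches as many bidders as possible, keeping the previous one if it
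still qualifies. If everyone is matched, stop, and give each bidder a $1/p_j$ fraction of her
item $j$.
\item
Otherwise, let $R$ be the nonempty set of items reached by alternating paths. Raise the prices in
$R$ by a common factor until (a) one of them reaches the next integer, or (b) a bidder in $d_p(R)$
gains an MBB item outside $R$.
\end{enumerate}
If the final prices are $q$, then at most $\lfloor q_j\rfloor$ bidders share item $j$. So the
outcome is feasible, and a truthful bidder $i$ has utility $\max_j v_{ij}/q_j$.

We record three facts about a round that raises the prices from $p$.
\begin{enumerate}[(F1)]
\item
Each $j\in R$ is matched to exactly $\lfloor p_j\rfloor$ bidders. Otherwise, shifting bidders along
a shortest alternating path to $j$ would match one more.
\item
A bidder who is unmatched, or is matched into $R$, belongs to $d_p(R)$. Indeed, alternating paths
reach her and hence all her MBB items.
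\item
Bidders in $d_p(R)$ keep all their MBB items, because the increase stops at event~(b). Every bidder
keeps her MBB items outside $R$, because their prices are unchanged and no price falls.
\end{enumerate}

\paragraph{Running time.}
By (F2) and (F3), a price increase leaves the assignment valid and preserves all alternating paths.
After event~(a), a reachable item has spare capacity, so the next round matches more bidders.
After event~(b), either the next round matches more bidders, or the assignment is kept and $R$
grows. By (F1), $|R|\le\min(n,m)$. Hence SDM stops after at most $n\min(n,m)$ price increases, each
requiring one capacitated bipartite matching computation.

\subsection{The Counting Lemma and Its Consequences}

\begin{lemma}\label{lem:count}
Let $q$ be the final prices of SDM, let $r\ge1$ be any price vector, and let
$S=\{j: q_j>r_j\}$. If $S$ is nonempty, then $|d_r(S)|>c_r(S)$.
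\end{lemma}
\begin{proof}
Say that a bidder \emph{wants} a set if it contains at least one of her MBB items at the current
prices. We show that at the start of every round:
\begin{quote}
each nonempty set $T$ of items, all priced strictly above $r$, is wanted by more than $c_r(T)$
bidders.
\end{quote}
Initially there is no such set. Suppose a round raises $p$ to $p'$, and let $T$ be a nonempty set
with $p'_j>r_j$ for all $j\in T$. Split it into $T_0=T\setminus R$ and $T_1=T\cap R$.
\begin{itemize}
\item
Suppose $T_0\neq\emptyset$. Its prices did not move, so by induction more than $c_r(T_0)$ bidders
want it at $p$. They lie outside $d_p(R)$, and by (F3) they still want $T_0$ at $p'$.
\item
Suppose $T_1\neq\emptyset$. By (F1), $c_p(T_1)$ bidders are matched into it. The last bidder on a
shortest alternating path to $T_1$ also wants $T_1$ and is not matched into it. By (F2) all these
bidders lie in $d_p(R)$, and by (F3) they still want $T_1$ at $p'$. There are more than $c_r(T_1)$
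of them, because $r_j<p'_j\le\lfloor p_j\rfloor+1$ gives $\lfloor r_j\rfloor\le\lfloor p_j\rfloor$
for $j\in T_1$.
\end{itemize}
The two groups of bidders are disjoint, so adding the counts completes the induction.

Thus more than $c_r(S)$ bidders want $S$ at $q$. Let $i$ be one of them, with MBB item $j\in S$.
For every item $\ell\notin S$,
\[
\frac{v_{ij}}{r_j}~>~\frac{v_{ij}}{q_j}~\ge~\frac{v_{i\ell}}{q_\ell}~\ge~\frac{v_{i\ell}}{r_\ell},
\]
so $i\in d_r(S)$.
\end{proof}

\begin{theorem}
The SDM mechanism is truthful. Moreover, no coalition can bid so that all its members strictly
gain. Every bidder receives at least a fraction $\rho=\min_j p^*_j/\lceil p^*_j\rceil$ of her PF
utility. If $\min_j p^*_j=k$, then $\rho\ge k/(k+1)$.
\end{theorem}
\begin{proof}
Let $q$ be the final prices under the bids $v$. We apply Lemma~\ref{lem:count} to this run twice.
Throughout, $d_r$ refers to the valuations $v$, and $S=\{j:q_j>r_j\}$.

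\paragraph{Approximation.}
Take $r=p^*/\rho$. Then $r_j\ge\lceil p^*_j\rceil\ge1$, and so $\lfloor r_j\rfloor\ge p^*_j$.
The prices $r$ and $p^*$ have the same MBB items. Hence, in the PF allocation, each bidder in
$d_r(S)$ spends her whole unit of budget on $S$, and
\[
|d_r(S)|~\le~\sum_{j\in S}p^*_j~\le~c_r(S).
\]
By Lemma~\ref{lem:count}, $S$ is empty, that is, $q\le p^*/\rho$. By~\eqref{eq:PFutil}, bidder $i$
has utility $\max_j v_{ij}/q_j\ge\rho\,v_i(x_{PF})$. Also,
$p^*_j/\lceil p^*_j\rceil\ge p^*_j/(p^*_j+1)\ge k/(k+1)$ for every $j$.

\paragraph{Truthfulness.}
Suppose a nonempty set of bidders, the liars, change their bids from $v$ and all strictly gain.
Take $r$ to be the final prices under the new bids, and consider the final assignment under those
bids. A liar $i$ matched to item $j$ has $v_{ij}/r_j>\max_\ell v_{i\ell}/q_\ell\ge v_{ij}/q_j$, so
$j\in S$. Thus $S$ is nonempty and every liar is matched into $S$. Every other bidder in $d_r(S)$
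is matched to one of her MBB items at $r$, hence also into $S$. The assignment respects the
capacities at $r$, so $|d_r(S)|\le c_r(S)$. This contradicts Lemma~\ref{lem:count}.
\end{proof}

\end{document}
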